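# A short proof of the Michelat–Rivière eigenvalue theorems on annuli

Claude

*Autonomous unpublished manuscript*

**Abstract.** Michelat and Rivière estimated the first eigenvalues of two weighted fourth-order problems on long annuli, and described the minimisers, by locating zeros of boundary determinants. We prove their three main theorems from Wirtinger's inequality, one test function and one conserved quantity. No differential equation is solved. In the plane the argument also improves the constants and gives the lower bounds on every annulus.

## 1. Results

Let $\Omega=\{a<|x|<b\}\subset\mathbb R^d$, where $d\ge2$ and $0<a<b<\infty$. For real $m\ge1$ put
$$L=\log\frac ba,\qquad \varepsilon=\frac{\pi^2}{L^2},\qquad \mathscr L_mu=|x|^{1-m}\Delta\big(|x|^{m-1}u\big).$$
For real $u\in W^{2,2}_0(\Omega)$ define
$$E(u)=\int_\Omega(\mathscr L_mu)^2\,dx,\qquad N(u)=\int_\Omega\frac{u^2}{|x|^4}\,dx,\qquad G(u)=\int_\Omega\frac{|\nabla u|^2}{|x|^2}\,dx,$$
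and let $\lambda=\inf E/N$ and $\mu=\inf E/G$, the infima being over $u\neq0$.

**Theorem 1.** *Let $d=2$.*

**(a)** *For every $m\ge1$ and $L>0$, both infima are attained, and*
$$\lambda>\varepsilon(4m^2+\varepsilon),\qquad \mu>\frac{\varepsilon(4m^2+\varepsilon)}{2(m^2+1)+\varepsilon}.$$
*With $r=|x|$ and $q=m^2-1$, the minimisers satisfy, respectively,*
$$\Delta^2u+\frac{2q}{r^2}\Delta u-\frac{4q}{r^2}\partial_r^2u+\frac{q^2}{r^4}u=\frac{\lambda}{r^4}u\quad\text{or}\quad-\frac{\mu}{r^2}\Big(\Delta u-\frac2r\partial_ru\Big).\tag{1}$$

**(b)** *If $m$ is an integer, then for every $L>0$,*
$$\lambda\le\frac{16}{3}\varepsilon(m^2+\varepsilon),\qquad \mu\le\frac{16\,\varepsilon(m^2+\varepsilon)}{3(m^2+1)+4\varepsilon}.$$

**(c)** *If $m$ is an integer and $L\ge9$, each problem has a unique minimiser up to rotations and scalar multiples. It has the form $f(r)\cos m\theta$, where, respectively,*
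$$f''''+\frac2rf'''-(4m^2-1)\Big(\frac{f''}{r^2}-\frac{f'}{r^3}+\frac f{r^4}\Big)=\frac{\lambda}{r^4}f\quad\text{or}\quad-\frac\mu{r^2}\Big(f''-\frac{f'}r-\frac{m^2}{r^2}f\Big).\tag{2}$$

**Theorem 2.** *Let $d\ge3$ and $m=1$, so that $\mathscr L_m=\Delta$. For every $L>0$,*
$$\lambda>\Big(\frac{d^2}4+\varepsilon\Big)\Big(\frac{(d-4)^2}4+\varepsilon\Big),\qquad\text{and}\qquad\mu>\frac{d^2}4+\varepsilon\quad\text{if }d\ge5.$$
*For $L\ge\pi$,*
$$\mu>\frac{25+104\varepsilon+16\varepsilon^2}{36+16\varepsilon}\quad\text{if }d=3,\qquad\mu>\frac{9+10\varepsilon+\varepsilon^2}{3+\varepsilon}\quad\text{if }d=4.$$

### Previous results

Theorems A and B of Michelat and Rivière [MR] concern $d=2$. For large $L$ they state
$$\varepsilon(4m^2+\varepsilon)<\lambda<16\varepsilon(m^2+\varepsilon),\qquad\frac{\varepsilon(4m^2+\varepsilon)}{4(m^2+1)+2\varepsilon}<\mu<\frac{2\varepsilon(4m^2+2\varepsilon)}{m^2+1+2\varepsilon},\tag{3}$$
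together with the equations and the form of the minimisers. Theorem 1 implies (3) for integer $m$ and $L\ge9$. Only the last bound needs a check. Our upper bound for $\mu$ is the smaller one exactly when $(m^2+1)\varepsilon+4\varepsilon^2<2m^2(m^2+1)$, and this holds for $\varepsilon\le\frac12$.

Theorem C of [MR] is Theorem 2 for large $L$. Its fraction for $d\ge5$ simplifies to $d^2/4+\varepsilon$.

The arXiv statements of Theorems A–C need three corrections, which are built into Theorems 1 and 2. The upper bounds require $m$ to be an integer, uniqueness must be understood as in (c), and there are a few misprints. Section 5 shows that the uncorrected statements are false.

The proofs in [MR] solve a fourth-order equation in each angular mode, distinguish the configurations of its characteristic roots, and estimate the first zero of a $4\times4$ determinant.

A simpler proof of one part is known. Gesztesy and Pang [GP, Lemma 4.4], building on weighted Hardy inequalities on intervals, bound $E/N$ from below in each mode by the number $P_n(\varepsilon)$ of Section 4. Apart from strictness, this gives the first inequality of Theorem 2 and, for large $L$, the first inequality in (3). It does not address $\mu$, the upper bounds or the minimisers.

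The limiting Hardy–Rellich constants $d^2/4$, $3$ and $25/36$ are due to Tertikas–Zographopoulos, Beckner and Ghoussoub–Moradifam. Cazacu [C] gives references and a short proof.

### What is new

The main contribution is a single elementary proof of all of Theorems A–C, given in Sections 2–4. It also yields the following improvements.

- The planar lower bounds hold for all $L$ and all real $m\geq 1$.
- The planar lower bound for $\mu$ is doubled, and the upper bound for $\lambda$ is divided by three.
- The minimiser for $\mu$ is shown to have frequency $m$. Theorem B asserts this, but the proof in [MR, §3] ends without deciding between the frequencies $0$ and $m$ when $m\ge2$.

The individual tools are classical. In particular, the Emden–Fowler identity (4) below appears in Caldiroli and Musina [CM, §2.1], and we rederive it. The conserved quantity is the usual Hamiltonian of an autonomous fourth-order equation.

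## 2. Reduction to an interval

Write $\|\cdot\|$ for the norm of $L^2(0,L)$. Wirtinger's inequality states that
$$\|w'\|^2\ge\varepsilon\|w\|^2\qquad\text{for all }w\in H^1_0((0,L);\mathbb C),\tag{W}$$
with equality only for multiples of $\sin(\pi t/L)$. Hence it is strict for nonzero $w\in H^2_0(0,L)$.

Put $t=\log(r/a)$ and $h=(d-4)/2$. Let $(Y_j)$ be a real orthonormal basis of spherical harmonics, with $Y_j$ of degree $n_j$. Expand
$$u=r^{-h}\sum_jv_j(t)Y_j,\qquad v_j\in H^2_0(0,L).$$
For each degree $n\ge0$ set
$$\ell=n(n+d-2),\qquad \nu=n+\frac{d-2}2,\qquad\delta=\nu^2-m^2.$$
In degree $n$ we have $r^2\Delta=(\partial_t+\frac{d-2}2)^2-\nu^2$, and therefore
$$\mathscr L_m(r^{-h}vY)=r^{-d/2}\,(v''+2mv'-\delta v)\,Y.$$
Now $dx=r^d\,dt\,d\sigma$, and the boundary conditions make $v'$ orthogonal to both $v$ and $v''$. Parseval's identity gives
$$E(u)=\sum_jE_{n_j}(v_j),\qquad N(u)=\sum_j\|v_j\|^2,\qquad G(u)=\sum_jG_{n_j}(v_j),$$
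where
$$\begin{aligned}E_n(v)&=\|v''-\delta v\|^2+4m^2\|v'\|^2\\&=\|v''\|^2+2(m^2+\nu^2)\|v'\|^2+\delta^2\|v\|^2,\end{aligned}\tag{4}$$
$$G_n(v)=\|v'-hv\|^2+\ell\|v\|^2=\|v'\|^2+(h^2+\ell)\|v\|^2.\tag{5}$$

**It suffices to prove the lower bounds mode by mode.** Suppose that $c,c'>0$ satisfy $E_n(v)>c\|v\|^2$ and $E_n(v)>c'G_n(v)$ for all $n$ and all $v\ne0$. Summing gives $E(u)>cN(u)$ and $E(u)>c'G(u)$ for $u\ne0$. Since
$$\|\nabla^2u\|_{L^2}=\|\Delta u\|_{L^2}\le E(u)^{1/2}+C\|u\|_{W^{1,2}},$$
$E^{1/2}$ is then an equivalent norm on $W_0^{2,2}(\Omega)$. This space embeds compactly in $W^{1,2}(\Omega)$, so both infima are attained. Thus $\lambda>c$ and $\mu>c'$.

## 3. Proof of Theorem 1

Here $\nu=n$, $\delta=n^2-m^2$ and $G_n(v)=\|v'\|^2+(n^2+1)\|v\|^2$.

### Lower bounds

We claim that, for every real $\delta$ and real $v\in H^2_0(0,L)$,
$$\|v''-\delta v\|^2\ge\varepsilon\|v'\|^2+2\varepsilon\delta_+\|v\|^2,\qquad\delta_+=\max(\delta,0).$$
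If $\delta\ge0$, the left side is at least $\|v''\|^2+2\delta\|v'\|^2$, and we apply (W) to $v'$ and to $v$. If $\delta=-k^2$, we apply (W) to
$$w=e^{ikt}(v'-ikv),$$
which satisfies $|w'|=|v''+k^2v|$ and $|w|\ge|v'|$. This proves the claim. By (4),
$$E_n(v)\ge(4m^2+\varepsilon)\|v'\|^2+2\varepsilon\delta_+\|v\|^2.\tag{6}$$

For $v\neq0$, (6) and (W) give $E_n(v)>\varepsilon(4m^2+\varepsilon)\|v\|^2$. This is the bound for $\lambda$.

Since $n^2+1=m^2+1+\delta$, (W) also gives
$$G_n(v)\le\frac{m^2+1+\varepsilon}{\varepsilon}\,\|v'\|^2+\delta_+\|v\|^2.\tag{7}$$
Multiply (7) by $c'=\frac{\varepsilon(4m^2+\varepsilon)}{2(m^2+1)+\varepsilon}$, which is less than $2\varepsilon$. Comparing with (6) term by term gives $E_n(v)>c'G_n(v)$. This is the bound for $\mu$. Attainment follows from Section 2.

### Upper bounds

Let $m$ be an integer. Take $n=m$, so that $\delta=0$, and $v=\sin^2(\pi t/L)$. Then
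$$\|v\|^2=\frac{3L}8,\qquad\|v'\|^2=\frac{\varepsilon L}2,\qquad\|v''\|^2=2\varepsilon^2L.$$
Substituting in (4) and (5) gives (b).

### The minimisers have frequency $m$

Let $m$ be an integer and $L\ge9$. Then $\varepsilon<\frac18$, so (b) gives $\lambda<m^2$ and $\mu<1$.

If $n\ne m$, then $\delta^2\ge(m+n)^2\ge m^2+n^2$. The second line of (4) then gives
$$E_n(v)\ge m^2\|v\|^2,\qquad E_n(v)\ge G_n(v).$$
Each mode contributes a nonnegative amount to $E-\lambda N$, and likewise to $E-\mu G$. We have just seen that a nonzero mode of degree $n\neq m$ contributes a positive amount. So every minimiser has the form
$$u=r\big(v_1(t)\cos m\theta+v_2(t)\sin m\theta\big).$$

### Uniqueness

Each $v_i$ is a zero of the nonnegative form $\|v''\|^2+A\|v'\|^2-B\|v\|^2$ on $H_0^2(0,L)$. Here $(A,B)=(4m^2,\lambda)$ in the first problem and $(A,B)=(4m^2-\mu,(m^2+1)\mu)$ in the second. Hence $v_i$ is smooth on $[0,L]$ and solves
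$$v''''-Av''=Bv,\qquad v=v'=0\ \text{ at }0\text{ and }L.\tag{8}$$
For any solution of (8), differentiation shows that
$$H=(v'')^2-2v'v'''+A(v')^2+Bv^2$$
is constant. Let $v\ne0$, and let $t_0$ be a maximum point of $v^2$. Then $v'(t_0)=0$, and since $B>0$,
$$v''(0)^2=H=v''(t_0)^2+Bv(t_0)^2>0.$$
Thus the linear map $v\mapsto v''(0)$ is injective on the solutions of (8), and they form a one-dimensional space. If $v$ spans this space and $f(r)=rv(t)$, then every minimiser is a multiple of $f(r)\cos(m\theta-\theta_0)$ for some $\theta_0$.

### The equations in the variable $r$

Equation (2) is (8), rewritten using
$$rv''=r^2f''-rf'+f,\qquad rv''''=r^4f''''+2r^3f'''+r^2f''-rf'+f.$$

The Euler–Lagrange equations are $\mathscr L_m^*\mathscr L_mu=\lambda r^{-4}u$ and $\mathscr L_m^*\mathscr L_mu=-\mu\operatorname{div}(r^{-2}\nabla u)$. Write $u=rV(t,\theta)$ and $K=\partial_t^2+\partial_\theta^2+1$. By the first line of (4),
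$$\begin{aligned}r^3\mathscr L_m^*\mathscr L_mu&=(K+q)^2V-4(q+1)\partial_t^2V\\&=(K^2-4\partial_t^2)V+2q(K+2\partial_t)V-4q(\partial_t^2+\partial_t)V+q^2V.\end{aligned}$$
The first term is $r^3\Delta^2u$, by the case $q=0$. Also $(K+2\partial_t)V=r\Delta u$ and $(\partial_t^2+\partial_t)V=r\partial_r^2u$. This gives (1). ∎

## 4. Proof of Theorem 2

Normalise $\|v\|=1$ and put $s=\|v'\|^2$, so that $s>\varepsilon$. Since $\langle v''-\delta v,v\rangle=-(s+\delta)$, Cauchy–Schwarz and (4) give
$$E_n(v)\ge P_n(s):=(s+\delta)^2+4m^2s=\big(s+(\nu-m)^2\big)\big(s+(\nu+m)^2\big).$$
For $m=1$ and $d\ge3$ we have $|\nu-1|=|n+h|\ge|h|$ and $\nu+1\ge d/2$. So $P_n(s)>P_0(\varepsilon)$, which is the bound for $\lambda$.

Next, $G_n(v)=s+h^2+\ell$ and $\delta=h^2+2h+\ell$. Polynomial division gives
$$\frac{E_n(v)}{G_n(v)}\ge F_n(s):=\frac{P_n(s)}{s+h^2+\ell}=s+\frac{d^2}4+\ell\Big(1-\frac4{s+h^2+\ell}\Big).\tag{9}$$
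The right side is strictly increasing in $s$, so $F_n(s)>F_n(\varepsilon)$.

If $\ell=0$ or $\ell\ge4$, then $F_n(\varepsilon)\ge\varepsilon+d^2/4$. This covers every degree when $d\ge5$, and every degree except $n=1$ when $d=3,4$.

If $n=1$, $d\in\{3,4\}$ and $L\ge\pi$, then $\varepsilon+h^2+\ell\le4$, so $F_1(\varepsilon)\le\varepsilon+d^2/4$. The smallest of the numbers $F_n(\varepsilon)$ is therefore
$$F_1(\varepsilon)=\frac{(\varepsilon+\frac14)(\varepsilon+\frac{25}4)}{\varepsilon+\frac94}\quad(d=3),\qquad F_1(\varepsilon)=\frac{(\varepsilon+1)(\varepsilon+9)}{\varepsilon+3}\quad(d=4).$$
These are the stated constants. ∎

## 5. Complements

Nothing in this section is used in the proofs above.

### Sharpness

**Proposition 3.** *As $L\to\infty$, each lower bound in Theorem 2 is exact up to $o(\varepsilon)$. For $d=2$ and integer $m$,*
$$\lambda\sim4m^2\varepsilon,\qquad\mu\sim\frac{4m^2\varepsilon}{m^2+1}.$$

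*Proof.* Choose $\varphi\in C_c^\infty(0,1)$ with $\int\varphi^2=1$ and $\int(\varphi')^2=\kappa\pi^2$. By density in $H_0^1(0,1)$, the number $\kappa$ can be taken arbitrarily close to $1$. For $v=L^{-1/2}\varphi(t/L)$ we have
$$\|v\|=1,\qquad E_n(v)=P_n(\kappa\varepsilon)+O(\varepsilon^2),\qquad G_n(v)=\kappa\varepsilon+h^2+\ell.$$
Take $n=m$ if $d=2$, take $n=1$ for $\mu$ if $d=3,4$, and take $n=0$ otherwise. In every case concerning $\mu$ we have $h^2+\ell>0$. Letting $L\to\infty$ and then $\kappa\to1$ gives the required upper bounds.

The matching lower bound for $\mu$ in the plane follows from Theorem 1(c) together with (6) and (7) for $\delta=0$. The other lower bounds are in Theorems 1 and 2. ∎

The symmetry statements of [MR] for $d\ge3$, $m=1$ also follow. By (4), $E_n(v)>E_0(v)$ for $n\ge1$ and $v\ne0$, so the minimisers for $\lambda$ are radial for every $L$. For large $L$, the minimisers for $\mu$ are radial if $d\ge5$ and have degree $1$ if $d=3,4$. Indeed, by (9), all other degrees have quotient at least $d^2/4+4/17$ in the first case and at least $d^2/4$ in the second. These numbers exceed the limit of $\mu$.

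### Why the corrections to [MR] are needed

**Integrality.** Let $d=2$ and suppose $\rho=\operatorname{dist}(m,\mathbb Z)>0$. Then $\delta^2\ge\rho^2(n^2+1)$ for all $n$, so (4) gives $\lambda,\mu\ge\rho^2$ for all $L$. The upper bounds in (3) tend to $0$, so they fail for such $m$.

**Uniqueness.** Changes of sign and rotations preserve minimisers. Even modulo these symmetries, uniqueness cannot hold for all $m$ and $L$. To see this, fix $L\ge9$ and let $m$ run over $[1,2]$. The minimum in degree $n$ is continuous in $m$, and it tends to infinity with $n$ uniformly in $m$. By Theorem 1(c), the minimising degree changes from $1$ to $2$. So two different degrees minimise for some intermediate $m$.

**Misprints.** On the right of the second equation in (2), Theorem B prints $\mu/r^4$ for $\mu/r^2$. For $d=3,4$, Theorem C prints $\pi^4/L^2$ for $\pi^4/L^4$. For $d=3$ it also prints $108$ for $104$, although [MR, §7] derives $104$. These printed constants exceed ours by an amount of order $\varepsilon$, so Proposition 3 rules them out.

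### The neck inequality

The introduction of [MR] also states weighted inequalities for use in Morse theory, for restricted ranges of exponents. Michelat [M, Theorem 2.1] obtained the power weights with all positive exponents when $d=2$ and $m>1$. Identity (4) gives all cases at once.

**Proposition 4.** *Let $d\ge2$, $m\ge1$, $\beta>0$ and $\omega=(|x|/b)^\beta+(a/|x|)^\beta+L^{-2}$. For every $L>0$ and $u\in W_0^{2,2}(\Omega)$,*
$$\int_\Omega\Big(\frac{u^2}{|x|^4}+\frac{|\nabla u|^2}{|x|^2}\Big)\omega\,dx\le\Big(\frac4{\beta^2}+\frac2{\pi^2}\Big)E(u).$$

*Proof.* We have $\omega=e^{-\beta(L-t)}+e^{-\beta t}+L^{-2}$. Any real $w\in H_0^1(0,L)$ satisfies $w(t)^2\le\min(t,L-t)\|w'\|^2$. Together with (W), this gives
$$\int_0^L\omega w^2\,dt\le M\|w'\|^2,\qquad M=\frac2{\beta^2}+\frac1{\pi^2}.$$
Apply this to $v$ and to $v'$. A mode of degree $n$ then contributes
$$\int_0^L\omega\big((v'-hv)^2+(\ell+1)v^2\big)\,dt\le M\big(2\|v''\|^2+(2h^2+\ell+1)\|v'\|^2\big)\le2ME_n(v).$$
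The last step uses (4), $\nu^2=\ell+(h+1)^2$ and $h\ge-1$. Sum over the modes. ∎

We do not treat the further inequalities of [MR, §4] that have no boundary conditions or have weights on both sides. They are not part of Theorems A–C.
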